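\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Crit}{{\rm Crit}}
\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hyperbolic localization in arbitrary weight]{Hyperbolic localization of the Donaldson-Thomas sheaf in arbitrary weight}
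\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a localization formula in cohomological Donaldson-Thomas theory for $\C^\ast$-actions that rescale the d-critical structure with an arbitrary weight $w$. The known formula requires $w=0$. For $w>0$ the fixed locus is replaced by the space of equivariant $w$-jets. This space is again d-critical and oriented, and its Donaldson-Thomas sheaf computes both hyperbolic localizations. Where $w/2$ is not a tangent weight, and so everywhere if $w$ is odd, we express the answer by the vanishing cycles of one globally defined function. For $w=1$ it is a shifted local system of rank one on the fixed locus. The results hold for Artin stacks and for monodromic mixed Hodge modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}

Let $(X,s)$ be an oriented d-critical space, for instance a moduli space of sheaves on a Calabi-Yau threefold, and let $P_X$ be its Donaldson-Thomas sheaf. Suppose that $T=\C^\ast$ acts on $X$, with fixed locus $X^0$ and attracting and repelling loci
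\[X\xleftarrow{\ \eta^\pm\ }X^\pm\xrightarrow{\ p^\pm\ }X^0.\]
If the action preserves $s$ and the orientation, Descombes \cite{Des22} proved that
\begin{align}\label{known}
(p^\pm)_!(\eta^\pm)^\ast P_X\simeq\LL^{\pm\Ind/2}P_{X^0},
\end{align}
where $\Ind$ is a signed count of tangent weights.

The invariance of $s$ is a real restriction. An action on a connected Calabi-Yau threefold always multiplies the volume form by a character, but this character need not be trivial. It is nontrivial for the scaling action on the canonical bundle of a surface, which is the action used in Vafa-Witten theory. We say that an action has \emph{weight $w$} if $t^\star s=t^ws$ for all $t\in T$. If $w\neq0$, the fixed locus is in general not d-critical, and the right side of \eqref{known} has no meaning. In this paper we extend \eqref{known} to all weights.

\subsection*{The Donaldson-Thomas sheaf}

By a stack we mean an Artin stack locally of finite type over $\C$ with quasi-affine diagonal. This includes all quasi-separated algebraic spaces locally of finite type. The truncation of a $-1$-shifted symplectic stack is d-critical in the sense of Joyce \cite{Joy,BBBJ}: smooth locally it is the critical locus of a function $f$ on a smooth scheme $U$. Given an orientation, the vanishing cycles $\phi_f\Q_U$, suitably twisted, glue to the perverse sheaf $P_X$ \cite{BBDJS,BBBJ}.

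Our results hold for constructible complexes, for monodromic mixed Hodge modules and for monodromic Nori motives, in the formalism of \cite{Des25}. We use the six operations, smooth descent, the compatibility of $\phi$ and $P$ with smooth pullbacks, and their Thom-Sebastiani isomorphisms. We also use that a morphism is invertible if the underlying morphism of constructible complexes is. We write $\LL=H_c(\A^1)$ and normalize $\phi$ so that $\phi_0$ is the identity. On constructible complexes, $\LL^{1/2}$ is the shift $[-1]$.

\subsection*{Equivariant jets}

Let $x$ be a variable of weight $1$. The attracting stack $X^+$ classifies equivariant maps $\Spec\C[x]\to X$. We define the stack of \emph{equivariant $n$-jets} by
\[J_nX={\rm Map}^T\big(\Spec\C[x]/(x^{n+1}),\,X\big).\]
It has a projection $r_n:J_nX\to J_0X=X^0$, and the constant jets give a section $\zeta$ of $r_n$.

For $o\in X^0(\C)$, let $n_k$ be the multiplicity of the weight $k$ in $T_oX$ minus its multiplicity in ${\rm Lie\,Aut}(o)$. Put
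\begin{align}\label{indices}
\Ind=\sum_{k>w}n_k-\sum_{k<0}n_k,\qquad \delta=\sum_{k>w/2}n_k-\sum_{k\leq w/2}n_k.
\end{align}
Let $X^0_\circ\subset X^0$ be the open substack where $w/2$ is not a weight of $T_oX$. The function $\Ind$ is locally constant on $X^0$, and $\delta$ is locally constant on $X^0_\circ$. Powers of $\LL$ are taken on each connected component.

\subsection*{The main results}

\begin{theorem}[Theorem \ref{thmjets}]\label{introjets}
Let $X$ be an oriented d-critical stack with a $\C^\ast$-action of weight $w>0$. Then $J_wX$ has a natural d-critical structure and orientation, and there are natural isomorphisms
\begin{align*}
(p^+)_!(\eta^+)^\ast P_X&\simeq\LL^{\Ind/2}\,(r_w)_!P_{J_wX},\\
(p^-)_!(\eta^-)^\ast P_X&\simeq\LL^{-\Ind/2}\,\zeta^\ast P_{J_wX}.
\end{align*}
\end{theorem}

Setting $w=0$ in these formulas gives \eqref{known}, and negative weights are covered by inverting the action. No equivariance of the orientation is assumed. Our second result removes the Donaldson-Thomas sheaf from the right side.

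\begin{theorem}[Theorem \ref{thmhalf}]\label{introhalf}
In the same situation put $\ell=\lfloor w/2\rfloor$. Over $X^0_\circ$, which is all of $X^0$ if $w$ is odd, there are a function $g$ on $J_\ell X$, a local system $\cL$ of rank one on $X^0_\circ$, and an isomorphism
\[(p^+)_!(\eta^+)^\ast P_X\simeq\LL^{\delta/2}\,\cL\otimes(r_\ell)_!\,\phi_g\Q_{J_\ell X}.\]
In particular, if $w=1$ then $(p^+)_!(\eta^+)^\ast P_X\simeq\LL^{\delta/2}\cL$.
\end{theorem}

To evaluate $g$ on a critical chart, extend an $\ell$-jet in $\Crit(f)$ to an equivariant $w$-jet $\gamma$ in $U$, and take the coefficient of $x^w$ in $f\circ\gamma$.

Thus in weight one each fixed component contributes its ordinary cohomology with coefficients in $\cL$, however singular it is. For Higgs sheaves on a surface this applies also to the components where the Higgs field is nonzero. Section \ref{secexamples} shows that for $w\geq3$ the fixed locus and the tangent weights do not determine the answer, and that Theorem \ref{introhalf} can fail outside $X^0_\circ$. We do not treat actions under which $s$ is not an eigenvector.

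\subsection*{Sketch of the proof}

The two sides of \eqref{known} are shifted perverse sheaves, so the isomorphism can be glued from critical charts. For $w\neq0$ the hyperbolic localization can have several perverse cohomology sheaves, and this method is not available. Instead we construct all morphisms globally, and use charts to check that they are invertible.

We build an oriented d-critical stack $\cX\to\A^1$ which is $X\times\C^\ast$ away from $0$. It carries the original action, of weight $w$, and a second action, of weight $0$. An open part of the fixed locus of the second action is $J_wX$. Its attracting locus is the same as the attracting locus of $X^0\times\A^1$ for the first action. A local computation shows that the hyperbolic localization for the first action is constant along $\A^1$. Its fibre at $1$ is the complex we want. Its direct image along $\A^1$ is computed by the weight zero theorem for the second action. This proves Theorem \ref{introjets}.

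For Theorem \ref{introhalf} we use a second auxiliary stack, to which ordinary dimensional reduction applies. An involution removes the unwanted part of its cohomology.

\subsection*{Relations to other works}

Formula \eqref{known} was extended to stacks by Kinjo, Park and Safronov \cite{KPS} and by Descombes \cite{Des25}, and Bu \cite{Bu} proved a motivic version. These localization theorems are in weight zero. The version of \cite{Des25} is an input to our proof.

In nonzero weight the closest results concern contracting actions. Dimensional reduction is due to Davison \cite{Dav}, and Kinjo \cite{Kin} globalized it to $-1$-shifted cotangent stacks with their scaling action. For that action Theorem \ref{introhalf} gives Kinjo's isomorphism up to the factor $\cL$, which is trivial for the canonical orientation by his theorem. For a single critical chart which is a vector bundle with nonnegative weights, Theorem \ref{introhalf} follows from the deformed dimensional reduction of Davison and P\u{a}durariu \cite{DP}. We allow repelling directions, and we assume neither a cotangent structure nor a global chart. A numerical counterpart of the case $w=1$, for the Behrend function at fixed points, appears in the work of Maulik and Thomas \cite{MT}.

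The d-critical structures below are classical versions of the mapping stack construction of \cite{PTVV} and of Park's symplectic pushforward \cite{Park}. The family $\cX$ is modelled on the interpolation of Drinfeld and Gaitsgory \cite{DG} and on deformation to the normal cone, compare \cite{CS}. Applying Braden's theorem \cite{Bra} to nearby cycles follows Richarz \cite{Ric}.

\section{Classical Bia{\l}ynicki-Birula decomposition with jets}

\subsection{Equivariant mapping stacks}

A function $h$ has weight $k$ if $t^\ast h=t^kh$. Let $B$ be a point or $\A^1$.

\begin{definition}
A \emph{test algebra} is a $\mathbb Z$-graded commutative algebra $A$ with $A_0=\cO(B)$, in which each $A_k$ is zero or free on one generator $e_k$. We require that $A\simeq\cO[x^{\pm1}]$ over an open subset $B'\subset B$, possibly empty, and that $\bigoplus_{k\neq0}A_k$ gives an ideal in the fibre of $A$ at each closed point outside $B'$.

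For a $T$-stack $X$, let $X_A$ send an affine $B$-scheme $S$ to the groupoid of equivariant maps
\[\gamma:\Spec\big(A\otimes_{\cO(B)}\cO(S)\big)\to X.\]
\end{definition}

The stacks $X^0$, $X^\pm$ and $J_nX$ are of this form. The construction is covariant in $A$ and in $X$, and it commutes with fibre products in $X$.

An \emph{equivariant atlas} is a smooth equivariant surjection $\cR=\bigsqcup R_i\to X$, with $R_i$ affine of finite type, such that $\cR^0\to X^0$ is surjective on $\C$-points. The schemes $R_i\times_XR_j$ are quasi-affine, so they are covered by invariant affine open subschemes. We call these \emph{overlaps}.

An \emph{affine fibration} is a morphism $\pi$ which, locally on the target, is a composite of torsors under vector bundles. If it has relative dimension $d$, then $\pi_!\pi^\ast\simeq\LL^d$.

\begin{proposition}\label{propmap}
Let $X$ be a $T$-stack with an equivariant atlas $\cR$, and let $R\to X$ be smooth and equivariant with $R$ affine.
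\begin{enumerate}
\item[(i)] $R_A$ is affine of finite type, and $R_A\to X_A$ is smooth with relative tangent bundle $(\gamma^\ast T_{R/X})^T$.
\item[(ii)] $X_A$ is a stack, presented by the groupoid $(\cR\times_X\cR)_A\rightrightarrows\cR_A$. The schemes $O_A$, for $O$ an overlap, form an open cover of $(\cR\times_X\cR)_A$.
\item[(iii)] Let $A\to\bar A$ be a surjection of nonnegatively graded test algebras over $B$. Then
\[R_A\to X_A\times_{X_{\bar A}}R_{\bar A}\]
is an affine fibration. Its relative dimension is the number of weights $k$ of $T_{R/X}$ with $A_k\neq0=\bar A_k$. The same holds for nonpositively graded algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
A point of $R_A$ sends a generator $u\in\cO(R)$ of weight $k$ to an element $\tilde ue_k$. Each homogeneous relation gives at most one equation on the coefficients $\tilde u$. So $R_A$ is affine of finite type.

A map from an affine scheme lifts along the smooth map $R\to X$ across square zero extensions. If the data are equivariant, the lift can be chosen equivariant, since $T$ is linearly reductive. Equivariant lifts differ by invariant sections of the relative tangent bundle. Hence $R_A\to X_A$ is formally smooth, with the stated tangent bundle. In particular an invariant open immersion of affine schemes gives an \'etale monomorphism, that is, an open immersion.

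We next show that every $\gamma\in X_A(S)$ lifts to $\cR$ \'etale locally on $S$. We may assume that $S$ is of finite type. Over $B'$ we have $X_A=X\times B'$, and the claim is clear. Let $y\in S$ be a closed point over $B\setminus B'$. Since $X$ is locally of finite type, $\gamma$ factors equivariantly through the spectrum $M$ of a finitely generated graded subalgebra of $A\otimes\cO(S)$. By the definition of a test algebra, $y$ gives a fixed point of $M$. This point lifts to a fixed point of some $M\times_XR_i$. Lemma \ref{lemlift} gives an equivariant lift of $M\to X$ over an \'etale neighbourhood in $M/\!\!/T$. We pull this neighbourhood back along $S\to M/\!\!/T$.

Applied to a quasi-affine scheme and a finite cover by invariant affine opens, this shows that $(R_i\times_XR_j)_A$ is quasi-affine and covered by the $O_A$. Its projections to $(R_i)_A$ and $(R_j)_A$ are formally smooth and of finite type, hence smooth. This proves (i) and (ii).

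For (iii), put $N=\ker(A\to\bar A)$ and fix an $S$-point of the target. The fibre classifies equivariant sections of a smooth quasi-affine scheme over $\Spec(A\otimes\cO(S))$ that extend a given section modulo $N$. Locally on $S$ they all land in one invariant affine open, because the source is contracted onto $S$. By finite presentation, such sections are the same as sections modulo $N_{>n}$ for large $n$. Finally, for $k\geq1$, the lifts of a section modulo $N_{\geq k}$ to a section modulo $N_{>k}$ form a torsor under $N_k\otimes(T_{R/X}|_S)_k$.
\end{proof}

\subsection{A deformation with a second action}\label{secdef}

Fix $w>0$. Put
\[\kappa(k)=\min(\max(k,0),w),\qquad\lambda(k)=2\big(k-\kappa(k)\big).\]
Thus $\lambda$ is negative for $k<0$, zero for $0\leq k\leq w$, and positive for $k>w$. The factor $2$ is needed only for orientations. The function $\kappa$ is subadditive and $\kappa(k)+\kappa(w-k)=w$. Therefore
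\[D=\bigoplus_{k\in\mathbb Z}\C[c]\,e_k\subset\C[c^{\pm1},x^{\pm1}],\qquad e_k=c^{-\lambda(k)}x^k,\]
is a subalgebra, and
\begin{align}\label{mult}
e_ke_l=c^{\lambda(k+l)-\lambda(k)-\lambda(l)}e_{k+l},\qquad e_ke_{w-k}=e_w.
\end{align}
Since $c$ divides $e_ke_{-k}$ for $k\neq0$, it is a test algebra over $\A^1=\Spec\C[c]$.

Over $c\neq0$ we have $X_D=X\times\C^\ast$. The substitution $x=c^2$ sends $e_k$ to $c^{2\kappa(k)}\in\C[c]$. Evaluation along it gives a morphism $\rho:X_D\to X$, equal to $(y,c)\mapsto c^2\cdot y$ over $c\neq0$.

Rescaling $x$ and rescaling $c$ define two commuting actions $\sigma$ and $\mu$ on $X_D$. The coordinate $c$ has weights $(0,1)$ for $(\sigma,\mu)$. The coefficient $\tilde u$ of a function of weight $k$ has weights $(k,\lambda(k))$.

Let $D^+=D_{\geq0}$ and $D^-=D_{\leq0}$. We have
\[D^-=\C[c][e_{-1}],\qquad D^+/D_{>w}=\C[c][x]/(x^{w+1}).\]
Hence $X_{D^-}=X^-\times\A^1$, and there is a morphism $X_{D^+}\to J_wX\times\A^1$.

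\begin{proposition}\label{propdef}
Let $R$ be an affine $T$-scheme of finite type.
\begin{enumerate}
\item[(i)] The fixed, attracting and repelling loci of $\sigma$ on $R_D$ are $R^0\times\A^1$, $R_{D^+}$ and $R_{D^-}$.
\item[(ii)] Those of $\mu$ are $J_wR$, $R_{D^+}$ and $R^-\times_{R^0}J_wR$. The limit maps are the projections to $J_wR$.
\item[(iii)] Every closed point over $c=0$ is joined to $R^0\times\{0\}$ by a chain of two maps from $\A^1$ to the closure of its $T^2$-orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Each locus is defined by the vanishing of those coordinates whose weights have the wrong sign. This gives (i), and the attracting locus in (ii).

The $\mu$-fixed locus is defined by $c=0$ and by $\tilde u=0$ for $k\notin[0,w]$. The $\mu$-repelling locus is defined by $c=0$ and by $\tilde u=0$ for $k>w$. By \eqref{mult}, the parts of $D/(c)$ of degrees in $[0,w]$ and of degrees at most $w$ are the subalgebras
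\[\C[e_1]/(e_1^{w+1}),\qquad\C[e_1,e_{-1}]/(e_1e_{-1},e_1^{w+1}).\]
The second is the fibre product over $\C$ of the first with $\C[e_{-1}]$. This proves (ii).

The cocharacter $2\sigma-\mu$ has weights $2\kappa(k)\geq0$ on the coefficients. It contracts the fibre $c=0$ onto $R^-\times\{0\}$, which $-\sigma$ contracts onto $R^0\times\{0\}$. This proves (iii).
\end{proof}

\section{Critical Bia{\l}ynicki-Birula decomposition in nonzero weight}

\subsection{Potentials on mapping spaces}

Let $U$ be a smooth affine $T$-scheme with \'etale coordinates $u_i$ of weights $k_i$. Let $f$ be a function of weight $w$, and put $R=\Crit(f)$. For a test algebra with $A_w\neq0$, define a function $f_A$ on $U_A$ by
\[\gamma^\ast f=f_A(\gamma)\,e_w.\]
We say that $A$ is \emph{adapted} to $U$ if the pairing $A_{k_i}\times A_{w-k_i}\to A_w$ is perfect for every $i$; both factors may be zero. The algebras $\C[x]/(x^{w+1})$ and $D$ are adapted to every $U$. For the first one we write $\bar f$ instead of $f_A$.

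\begin{lemma}\label{lemcrit}
If $A$ is adapted to $U$, then $R_A$ is the critical locus of $f_A$ relative to $B$.
\end{lemma}

\begin{proof}
The vector fields $e_{k_i}\partial_i$ with $A_{k_i}\neq0$ form a basis of $T_{U_A/B}$. The derivative of $f_A$ along $e_{k_i}\partial_i$ is the coefficient of $e_w$ in $e_{k_i}\gamma^\ast(\partial_if)$. The function $\partial_if$ has weight $w-k_i$. So these derivatives vanish on an $S$-point $\gamma$ exactly when all the $\gamma^\ast(\partial_if)$ do.
\end{proof}

If $B=\A^1$ with coordinate $c$, the restriction of $df_A$ to $R_A$ is therefore $m\,dc$ for a function $m$ on $R_A$. We put
\[R_A^\natural=\{m=0\}=\Crit(f_A).\]
If $B$ is a point we put $m=0$ and $R_A^\natural=R_A$. The function $f_A$ has weight $w\neq0$, so it vanishes on $R_A^\natural$ by Euler's identity.

For $A=D$, the function $f_D$ is $\mu$-invariant, and over $c\neq0$ it is the pullback of $f$ to $U\times\C^\ast$. Thus $m$ vanishes over $c\neq0$, and it has weights $(w,-1)$ for $(\sigma,\mu)$. It therefore vanishes on the $\sigma$-repelling locus and on the $\mu$-attracting locus:
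\begin{align}\label{incl}
R_{D^\pm}\subset R_D^\natural.
\end{align}

\subsection{Hyperbolic localization of vanishing cycles}

Write $H^\pm=(p^\pm)_!(\eta^\pm)^\ast$. In this subsection we work with constructible complexes. For equivariant complexes on an affine $T$-scheme, Braden's theorem \cite{Bra} gives
\begin{align}\label{braden}
H^+\simeq(p^-)_\ast(\eta^-)^!,\qquad H^-\simeq\DD H^+\DD.
\end{align}

\begin{lemma}\label{lemkey}
Let $F$ be a function of positive weight on an affine $T$-scheme $M$ of finite type. Let $C$ be a triangulated functor defined on $D^b_c(M^0)$.
\begin{enumerate}
\item[(i)] If $C(H^+F^\ast\cG)=0$ for all $\cG\in D^b_c(\A^1)$, then $C(H^+\phi_F\Q)=0$.
\item[(ii)] If $M$ is smooth of pure dimension and $C(\DD H^+F^\ast\cG)=0$ for all $\cG$, then $C(H^-\phi_F\Q)=0$.
\end{enumerate}
The same holds in the equivariant derived category of a finite group that commutes with $T$ and fixes $F$.
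\end{lemma}

\begin{proof}
Let $i$ and $j$ be the inclusions of $F^{-1}(0)$ and of its complement. Let $\tau$ be the monodromy of the nearby cycles $\psi_F\Q$, and choose $n$ such that $\tau^n-1$ is nilpotent. Let $L$ be the pullback by $F$ of the direct image of $\Q$ under the $n$-th power map of $\C^\ast$. There are distinguished triangles
\[\phi_F\Q\to i_\ast i^\ast\Q\to\psi_F\Q,\qquad i_\ast i^\ast j_\ast L\to\psi_F\Q\xrightarrow{\tau^n-1}\psi_F\Q.\]
A triangulated functor that kills $i_\ast i^\ast j_\ast L$ makes the nilpotent map $\tau^n-1$ invertible, so it kills $\psi_F\Q$. It is therefore enough to treat $i_\ast i^\ast\Q$ and $i_\ast i^\ast j_\ast L$.

The complex $j_\ast L$ is equivariant for the $n$-th power of the action, which has the same loci $M^0$ and $M^\pm$. Since $F$ has positive weight, $M^-\subset F^{-1}(0)$. So $(\eta^-)^!j_\ast L=0$, and \eqref{braden} gives $H^+j_\ast L=0$. Hence
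\[H^+(i_\ast i^\ast j_\ast L)\simeq H^+(j_!L)[1].\]
Both $j_!L$ and $i_\ast i^\ast\Q$ have the form $F^\ast\cG$. This proves (i).

For (ii), the inclusion $M^-\subset F^{-1}(0)$ gives $H^-i_\ast i^\ast=H^-$. By \eqref{braden} and the smoothness of $M$, the complexes $H^-\Q$ and $H^-j_\ast L$ are shifts of $\DD H^+\Q$ and $\DD H^+j_!L$.
\end{proof}

\begin{proposition}\label{propconst}
For the action $\sigma$ on $U_D$, the complexes $H^\pm\phi_{f_D}\Q$ on $U^0\times\A^1$ are pulled back from $U^0$.
\end{proposition}

\begin{proof}
Let ${\rm pr}:U^0\times\A^1\to U^0$ be the projection, and let $C$ be the cone of ${\rm id}\to{\rm pr}^!{\rm pr}_!$. The kernel of $C$ consists of the complexes pulled back from $U^0$. It is stable under $\DD$.

By Proposition \ref{propmap}(iii) for $U\to{\rm pt}$, the map $U_{D^+}\to J_wU\times\A^1$ is an affine fibration. The restriction of $f_D$ to $U_{D^+}$ is the pullback of $\bar f$. Hence $H^+f_D^\ast\cG$ is a shift of ${\rm pr}^\ast(r_w)_!\bar f^\ast\cG$. Both parts of Lemma \ref{lemkey} now apply.
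\end{proof}

\section{Bia{\l}ynicki-Birula decomposition on a d-critical stack}

\subsection{D-critical stacks}\label{secdcrit}

We recall the facts we need from \cite{Joy,BBBJ}. Let $R\to X$ be smooth with $R$ affine, and embed $R$ with ideal $I$ in a smooth affine scheme $U$. A d-critical structure $s$ gives a class in $\cO(U)/I^2$. These classes are compatible with morphisms over $X$, extended in any way to first order neighbourhoods. Locally one can choose $U$ and a representative $f$, vanishing on $R^{red}$, such that $R=\Crit(f)$. Such structures satisfy smooth descent.

There is a line bundle $K_X$ on $X^{red}$ whose restriction to such a critical chart is $(K_U\otimes\det T_{R/X})^{\otimes2}$. An orientation is a square root $K_X^{1/2}$. Comparing it with the evident square root on the chart gives a local system $Q_U$ of rank one on $R$. With $d_U=\dim U-{\rm rk}\,T_{R/X}$, one has
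\begin{align}\label{local}
P_X|_R\simeq\LL^{-d_U/2}\,\phi_f\Q_U\otimes Q_U.
\end{align}

\begin{theorem}[Descombes; Kinjo, Park and Safronov]\label{thmzero}
Let $\cX$ be a d-critical stack with a $T$-action of weight $0$ and an equivariant orientation. The restriction of the d-critical structure to $\cX^0$ is d-critical and has a natural orientation. There are natural isomorphisms
\[H^\pm P_\cX\simeq\LL^{\pm I/2}P_{\cX^0},\qquad I=\sum_{k>0}n_k-\sum_{k<0}n_k.\]
\end{theorem}

The case of $H^+$ is \cite[Theorem 1.2]{Des25} applied to $[\cX/T]$; see also \cite[Theorem B]{KPS} for perverse sheaves. The case of $H^-$ follows from the self-duality of $P$ and Braden's theorem for stacks, which is also proved in \cite{Des25}.

From now on $X$ is oriented d-critical with an action of weight $w>0$. By a \emph{chart} we mean a critical chart $(R,U,f)$ in which $R\to X$ and $R\subset U$ are equivariant, $f$ has weight $w$, $U$ has homogeneous \'etale coordinates, and $T_{R/X}$ has a homogeneous basis. The coordinates and the basis give a frame $\omega_U$ of $K_U\otimes\det T_{R/X}$.

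By Lemma \ref{lemchart}, every $\C$-point of $X^0$ lifts to a fixed point of a chart. We replace $X$ by the union of the images of all charts. This does not change $X^0$, $X^\pm$ or $J_nX$, and the charts now form an equivariant atlas.

At $o\in R^0$ the Hessian of $f$ is nondegenerate on $T_oU/T_oR$, and it pairs the weights $k$ and $w-k$. So $\Ind$ may be computed from the weights of $T_U-T_{R/X}$. The same holds for $\delta$ if no coordinate has weight $w/2$. With Lemma \ref{lemchart}, this proves the assertions following \eqref{indices}.

\subsection{Gluing the potentials}

\begin{proposition}\label{propglue}
Let $A$ be adapted to two charts $(R,U,f)$ and $(R',U',f')$, and let $O$ be an overlap of them. The functions $m$ of the two charts agree on $O_A$. The d-critical structures defined by $f_A$ and $f'_A$ agree on $O_A^\natural=\{m=0\}$.
\end{proposition}

\begin{proof}
Embed $O$ equivariantly in a representation $V$, with ideal $I$. Choose a representative $h$ of $s|_O$ of weight $w$. The projection $O\to R$ extends to an equivariant map $\varphi:\Spec\cO(V)/I^2\to U$, and $\varphi^\ast f=h$.

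Let $I_A$ be the ideal of $O_A$ in $V_A$. The universal map sends $I$ into $A\otimes I_A$, hence $I^2$ into $A\otimes I_A^2$. So $\varphi$ induces a $B$-morphism
\[\Spec\cO(V_A)/I_A^2\to U_A\]
which extends $O_A\to R_A$ and pulls $f_A$ back to $h_A$. The same holds for $U'$. Taking differentials along $O_A$ gives the first assertion. Restricting to the first order neighbourhood of $O_A^\natural$ gives the second.
\end{proof}

By Proposition \ref{propmap} and descent we obtain two d-critical stacks. The first is $J_wX$, with critical charts $(J_wR,J_wU,\bar f)$. The second is
\[\cX=\{m=0\}\subset X_D,\]
with critical charts $(R_D^\natural,U_D,f_D)$. The action $\mu$ on $\cX$ has weight $0$. Over $c\neq0$ we have $\cX=X\times\C^\ast$, with the d-critical structure pulled back from $X$.

\subsection{Orientations}

We shall use that a unit is constant along any map from $\A^1$.

\begin{lemma}\label{lemorient}
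The stack $\cX$ has a natural orientation which restricts to the orientation of $X$ at $c=1$. It is equivariant for the square of the action $\mu$.
\end{lemma}

\begin{proof}
We first linearize $K_X$. For an embedding of critical charts, Joyce's transition map is given by the determinant of a quadratic form on the normal bundle, and this form is linear in $s$. Hence, for $b\in\C^\ast$, multiplication by $b^{-d_U}$ on each critical chart defines an isomorphism $K_{X,bs}\simeq K_{X,s}$. Composing with $t^\ast K_{X,s}\simeq K_{X,t^ws}$ gives a $T$-linearization of $K_X$, for which each $\omega_U^2$ is an eigenvector. Over $c\neq0$ it gives an isomorphism
\[\theta_0:\rho^\ast K_X\simeq{\rm pr}_X^\ast K_X\simeq K_\cX,\]
where the last map uses $dc$.

Fix a chart. Multiplying its homogeneous basis vectors by the corresponding $e_k$ gives bases of $T_{U_D/\A^1}$ and $T_{R_D/X_D}$. With $dc$ they define a frame $\tilde\omega_U$ on the critical chart $R_D^\natural$ of $\cX$. Let $\theta_U:\rho^\ast K_X\to K_\cX$ be the isomorphism on this chart that sends $\rho^\ast\omega_U^2$ to $\tilde\omega_U^2$.

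Over $c\neq0$, the frame $\tilde\omega_U$ is a power of $c$ times $\omega_U\wedge dc$. Also $\theta_0(\rho^\ast\omega_U^2)$ is a power of $c^2$ times $(\omega_U\wedge dc)^2$. Therefore $\theta_U=c^{2\nu_U}\theta_0$ over $c\neq0$, for some integer $\nu_U$.

On an overlap $O$, consider the unit $\beta=\theta_U/\theta_{U'}$ on $(O_D^\natural)^{red}$. It equals $c^{2(\nu_U-\nu_{U'})}$ over $c\neq0$. Suppose that $O_D^\natural$ has a closed point $y$ over $c=0$. By Proposition \ref{propdef}(iii), $\beta(y)=\beta(o,0)$ for some $o\in O^0$. The line $\{o\}\times\A^1$ lies in $O_D^\natural$ by \eqref{incl}, and $\beta$ is constant on it. Hence $\nu_U=\nu_{U'}$ and $\beta(y)=1$.

So on every overlap $c^{\nu_U-\nu_{U'}}$ is a unit whose square is $\beta$. These units form a cocycle. They define a line bundle $N$, trivialized over $c\neq0$, with $K_\cX\simeq\rho^\ast K_X\otimes N^2$. We take $K_\cX^{1/2}=\rho^\ast K_X^{1/2}\otimes N$.

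The pullbacks of this orientation by the action $\mu$ and by the projection differ by a $\{\pm1\}$-torsor on $T\times\cX$, which is trivialized on $\{1\}\times\cX$. After pullback by the squaring map of $T$, this trivialization extends uniquely. Uniqueness gives the cocycle condition.
\end{proof}

\subsection{Bia{\l}ynicki-Birula decomposition}

\begin{theorem}\label{thmjets}
Let $X$ be an oriented d-critical stack with a $T$-action of weight $w>0$. The d-critical stack $J_wX$ has a natural orientation, and there are natural isomorphisms
\[H^+P_X\simeq\LL^{\Ind/2}(r_w)_!P_{J_wX},\qquad H^-P_X\simeq\LL^{-\Ind/2}\zeta^\ast P_{J_wX}.\]
\end{theorem}

\begin{proof}
By \eqref{incl} the stacks $X_{D^\pm}$ map to $\cX$. Let $\pi^\pm:X_{D^\pm}\to X^0\times\A^1$ and ${\rm pr}:X^0\times\A^1\to X^0$ be the projections. Put
\[\cK^\pm=(\pi^\pm)_!\big(P_\cX|_{X_{D^\pm}}\big).\]
By Lemma \ref{lemorient}, $P_\cX|_{c=1}\simeq\LL^{-1/2}P_X$. Base change gives
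\begin{align}\label{fibreone}
\cK^\pm|_{c=1}\simeq\LL^{-1/2}H^\pm P_X.
\end{align}

\emph{Step 1: $\cK^\pm$ is pulled back from $X^0$.} We must show that $\cK^\pm\to{\rm pr}^!{\rm pr}_!\cK^\pm$ is invertible. This can be checked on underlying constructible complexes, after pullback to $R^0\times\A^1$ for each chart.

By Proposition \ref{propmap}(iii) for $D^\pm\to\C[c]$, and by \eqref{local}, this pullback is a shift of the direct image of $(\phi_{f_D}\Q\otimes Q_{U_D})|_{R_{D^\pm}}$. The space $R_{D^\pm}$ retracts by deformation onto $R^0$, so the restriction of $Q_{U_D}$ to it is pulled back from $R^0$. The claim follows from the projection formula and Propositions \ref{propdef}(i) and \ref{propconst}. We obtain canonical isomorphisms
\begin{align}\label{constancy}
{\rm pr}_!\cK^+\simeq\LL\,\cK^+|_{c=1},\qquad\cK^-|_{c=0}\simeq\cK^-|_{c=1}.
\end{align}

\emph{Step 2: the hyperbolic localization diagram of $\mu$.} Let $T$ act on $\cX$ by the square of $\mu$. On schemes, squaring does not change the fixed, attracting or repelling loci. The schemes $(R_D^\natural)^0$ are smooth over $\cX^0$. Let $Y\subset\cX^0$ be the union of their images, an open substack, and let $Y^\pm\subset\cX^\pm$ be its preimages. By Proposition \ref{propmap}(iii), the schemes $(R_D^\natural)^\pm$ form a smooth cover of $Y^\pm$.

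The functors $(-)^0$ and $(-)^\pm$ commute with fibre products. So $Y$ and $Y^\pm$ are presented by the fixed, attracting and repelling loci of the groupoid that presents $\cX$. We apply Proposition \ref{propdef}(ii) to the charts and to the overlaps. With \eqref{incl} and Proposition \ref{propmap}, this gives
\[Y=J_wX,\qquad Y^+=X_{D^+},\qquad Y^-=\{m=0\}\subset X^-\times_{X^0}J_wX.\]
By \eqref{incl} again, the base change of $Y^-\to Y$ along $\zeta$ is $X^-$. Its map to $\cX$ is the fibre at $c=0$ of $X_{D^-}\to\cX$.

\emph{Step 3: the weight zero theorem.} The restriction of $f_D$ to $J_wU$ is $\bar f$. So the d-critical structure that Theorem \ref{thmzero} gives to $Y$ is that of $J_wX$. We equip $J_wX$ with the orientation provided by that theorem.

Along $Y$, a weight $k$ of $T_U$ or $T_{R/X}$ contributes the $\mu$-weight $\lambda(k)$, and $c$ contributes one more positive weight. Thus $I=\Ind+1$. Apply $(r_w)_!$ to the formula for $H^+$ in Theorem \ref{thmzero}, and $\zeta^\ast$ to the formula for $H^-$. By Step 2 we get
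\begin{align*}
{\rm pr}_!\cK^+&\simeq\LL^{(\Ind+1)/2}(r_w)_!P_{J_wX},\\
\cK^-|_{c=0}&\simeq\LL^{-(\Ind+1)/2}\zeta^\ast P_{J_wX}.
\end{align*}
With \eqref{fibreone} and \eqref{constancy} this proves the theorem.
\end{proof}

\subsection{Reduction to a global function}

We use dimensional reduction \cite[Theorem A.1]{Dav} in the following form. Let $\alpha_1,\dots,\alpha_d$ be functions on a scheme $M$ of finite type, possibly singular, and let $q:M\times\A^d\to M$ be the projection. Restriction to $\{\alpha=0\}\times\A^d$ induces an isomorphism
\begin{align}\label{dimred}
q_!\,\phi_{\sum z_i\alpha_i}\Q\simeq\LL^d\,\Q_{\{\alpha=0\}}.
\end{align}
This morphism is natural, so the statement holds equivariantly and on stacks.

\begin{theorem}\label{thmhalf}
Let $X$ be as in Theorem \ref{thmjets} and put $\ell=\lfloor w/2\rfloor$. Over $X^0_\circ$ there are a function $g$ of weight $w$ on $J_\ell X$, a local system $\cL$ of rank one on $X^0_\circ$, and an isomorphism
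\[H^+P_X\simeq\LL^{\delta/2}\,\cL\otimes(r_\ell)_!\,\phi_g\Q_{J_\ell X}.\]
If $w=1$, then $J_\ell X=X^0$ and $g=0$, so $H^+P_X\simeq\LL^{\delta/2}\cL$.
\end{theorem}

\begin{proof}
We restrict every stack over $X^0$ to $X^0_\circ$. By Lemma \ref{lemchart} and Proposition \ref{propmap}(iii), it is enough to use charts with no coordinate of weight $w/2$. Put $Y=J_wX$, $Z=J_\ell X$ and
\[\delta'=\delta-\Ind=\sum_{\ell<k\leq w}n_k-\sum_{0\leq k\leq\ell}n_k.\]
By Theorem \ref{thmjets}, we have to construct $g$, $\cL$ and an isomorphism between
\[K=(r_w)_!P_Y\qquad\text{and}\qquad K'=\LL^{\delta'/2}\cL\otimes(r_\ell)_!\phi_g\Q_Z.\]

\emph{Step 1: the function $g$.} Let $A\subset\C[v^{\pm1},x]/(x^{w+1})$ be the $\C[v]$-span of $e_k=x^k$ for $0\leq k\leq\ell$ and $e_k=x^k/v$ for $\ell<k\leq w$. Since $2\ell+2>w$, this is a test algebra over $\Spec\C[v]$. It is adapted to our charts. The quotient by $A_{>\ell}$ gives a morphism $X_A\to Z\times\A^1$.

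On a chart, the \'etale coordinates give $U_A=J_\ell U\times\A^d\times\A^1$. Here the coordinates $z_i$ on $\A^d$ are the coefficients with weights in $(\ell,w]$. A monomial of weight $w$ contains at most one $z_i$, and $x^w=ve_w$. So
\[f_A=v\,g_U+\sum_iz_i\alpha_i,\qquad g_U,\alpha_i\in\cO(J_\ell U).\]
By the proof of Lemma \ref{lemcrit}, the $\alpha_i$ are the coefficients of those $\gamma^\ast(\partial_if)$ whose weight lies in $[0,\ell]$. They therefore cut out $J_\ell R$.

The function $m$ is $g_U$. The inclusion $\C[x]/(x^{\ell+1})\subset A/(v)$ gives a section of $X_A\to Z$. So by Proposition \ref{propglue} the $g_U$ glue to a function $g$ on $Z$.

\emph{Step 2: an auxiliary stack.} Let $h=(a_1a_2)^w$ on $\A^2$, and put
\[W=\{g=h,\ v\,dh=0\}\subset X_A\times\A^2.\]
On a chart, $W$ is the critical locus of
\[\Phi=f_A-vh=v(g_U-h)+\sum_iz_i\alpha_i\]
on $U_A\times\A^2$. The proof of Proposition \ref{propglue} shows that these functions define a d-critical structure on $W$.

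Let $\Gamma$ be the group of $2w$-th roots of unity, and let $\epsilon$ be the involution exchanging $a_1$ and $a_2$. The group $G=T\times\Gamma\times\langle\epsilon\rangle$ acts on $W$ as follows. The factors $T$ and $\Gamma$ act on $\A^2$ by scalars. Only $T$ acts on $X_A$, through automorphisms of $A$. Its weight is $-2w$ on $v$, it is $2k$ on a coefficient of weight $k\leq\ell$, and it is $2k-2w$ on a coefficient of weight $k>\ell$. The function $\Phi$ and the projection $\pi:W\to X^0_\circ$ are $G$-invariant.

The slice $v=1$ is $Y\times\Crit(h)$, since $g$ vanishes on $Y$ and $h$ on $\Crit(h)$ by Euler's identity. The restriction of $\Phi$ to this slice is $\bar f-h$. Writing $\Gamma_T$ for the copy of $\Gamma$ inside $T$, we have an identification of d-critical stacks
\begin{align}\label{slice}
[W_{v\neq0}/T]=[(Y\times\Crit(h))/\Gamma_T].
\end{align}

We now orient $W$. The homogeneous bases give frames of $K_W$ and $K_Y$ on each chart. Over an overlap $O$, both $W$ and $Y$ are contracted onto $O^0$ by a torus action. For $W$, first contract the coefficients of positive weight together with $\A^2$, and then contract $v$. So the transition functions of both line bundles are pulled back from $O^0$. They are equal, as one sees from \eqref{slice} at $v=1$, $a=0$.

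Thus $K_W\simeq\pi^\ast\zeta^\ast K_Y$, and we take $K_W^{1/2}=\pi^\ast\zeta^\ast K_Y^{1/2}$. On a chart, the orientation local systems of $W$ and of $Y$ are both pulled back from one local system $Q^0_U$ on $R^0$.

The frame of a chart of $W$ is an eigenvector for $G$. Its character is locally constant on $X^0_\circ$. For $T$ this holds because the transition functions are invariant, and the finite factor acts only on $da_1\wedge da_2$. Twisting by this character makes the orientation $G$-equivariant, with trivial action on $Q_U^0$. So $P_W$ is $G$-equivariant.

\emph{Step 3: dimensional reduction.} Let $q:W\to Z\times\A^2$ be the projection, and let $Z'=\{g=h\}\subset Z\times\A^2$. The function $\Phi$ is linear in $(v,z)$. By \eqref{local}, \eqref{dimred} and Proposition \ref{propmap}(iii), on each chart $q_!P_W$ is equivariantly isomorphic to $\LL^eQ_U^0\otimes\Q_{Z'}$, where
\[e=1+\sum_{\ell<k\leq w}n_k-\frac12\Big(3+\sum_{0\leq k\leq w}n_k\Big)=\frac{\delta'-1}2.\]
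Over an overlap $O$, the space $Z'$ is contracted onto $O^0$. So the transition maps between these local systems are pulled back from $O^0$. They glue the $Q_U^0$ to a local system $\cL$ on $X^0_\circ$. Local systems have no negative self-extensions, so descent gives a $G$-equivariant isomorphism
\[q_!P_W\simeq\LL^{(\delta'-1)/2}\cL\otimes\Q_{Z'}.\]

On $Z\times\A^2\times\A^1$ consider the $G$-equivariant complex
\[P'=\LL^{(\delta'-3)/2}\cL\otimes\phi_{v(g-h)}\Q.\]
By \eqref{dimred} it has the same direct image on $Z\times\A^2$. If $\pi'$ is the projection to $X^0_\circ$, we obtain a $G$-equivariant isomorphism
\begin{align}\label{compare}
\pi_!P_W\simeq\pi'_!P'.
\end{align}

\emph{Step 4: the fibre $v=0$.} We claim that $\epsilon$ acts trivially on $\pi_!(P_W|_{v=0})$ and on $\pi'_!(P'|_{v=0})$. The vanishing of the odd parts can be checked on charts and on underlying constructible complexes.

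Take $M=U_A\times\A^2$, with weight $2k$ on coefficients of weight $k$, weight $1$ on $\A^2$ and weight $0$ on $v$. Then $M^+=M$, $M^0=U^0\times\A^1$, and $\Phi$ has weight $2w$. Let $C$ be the functor that restricts to $v=0$ and takes the odd part under $\epsilon$. At $v=0$ the function $\Phi$ does not depend on $\A^2$, and $\epsilon$ acts trivially on $H_c(\A^2)$. So $C(H^+\Phi^\ast\cG)=0$ for all $\cG$, and Lemma \ref{lemkey}(i) proves the claim for $P_W$. The same argument on $J_\ell R\times\A^2\times\A^1$ proves it for $P'$.

The odd part of \eqref{compare} is therefore unchanged if both complexes are first restricted to $v\neq0$.

\emph{Step 5: the locus $v\neq0$.} By \eqref{slice}, its analogue for $Z$, and the Thom-Sebastiani isomorphism,
\begin{align*}
P_W|_{v=1}&\simeq\LL^{-3/2}P_Y\boxtimes\phi_{-h}\Q,\\
P'|_{v=1}&\simeq\LL^{(\delta'-3)/2}(\cL\otimes\phi_g\Q_Z)\boxtimes\phi_{-h}\Q.
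\end{align*}
Here $\Gamma$ and $\epsilon$ act on the second factor. The group $\Gamma_T$ acts diagonally, and $-1\in\Gamma_T$ acts trivially on the first factor. These assertions can be read off on charts.

Let $E$ be the odd part of $H_c(\A^2,\phi_{-h}\Q)$. Pushing the odd part of \eqref{compare} forward along $X^0_\circ\times BT\to X^0_\circ$ gives a $\Gamma$-equivariant isomorphism
\begin{align}\label{cancel}
(K\otimes E)^{\Gamma_T}\simeq(K'\otimes E)^{\Gamma_T}.
\end{align}

Up to a shift, $H_c(\A^2,\phi_{-h}\Q)$ is dual to the reduced cohomology of the Milnor fibre of $h$. This fibre is a disjoint union of $w$ copies of $\C^\ast$. The involution $\epsilon$ preserves each copy, and it acts by $1$ on $H^0$ and by $-1$ on $H^1$. The scalars permute the copies simply transitively through $\Gamma/\{\pm1\}$, and they preserve $da_1/a_1$.

So $E$ lies in one degree and is free of rank one over $\Lambda=\Q[\Gamma/\{\pm1\}]$. Both $\Gamma$ and $\Gamma_T$ act on $E$ through this module structure. The natural map $\Lambda\to(E\otimes E^\vee)^\Gamma$ is therefore invertible. Tensoring \eqref{cancel} with $E^\vee$ and taking $\Gamma$-invariants gives $K\simeq K'$.
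\end{proof}

For a constructible subset $S\subset X$, let $[S]^{vir}$ be the class of $H_c(S,P_X)$ in the Grothendieck group of monodromic mixed Hodge structures. Let $X^0=\bigsqcup_{\pi\in\Pi}X^0_\pi$ be the decomposition into connected components, and let $(J_nX)_\pi$ be the preimage of $X^0_\pi$.

\begin{corollary}
Let $X$ be a separated oriented d-critical algebraic space of finite type with a $T$-action of weight $w>0$. Then
\[[X]^{vir}=\sum_{\pi\in\Pi}\LL^{\Ind_\pi/2}\big[H_c((J_wX)_\pi,P_{J_wX})\big]+[X-\eta^+(X^+)]^{vir}.\]
If $w$ is odd, the term indexed by $\pi$ equals $\LL^{\delta_\pi/2}[H_c((J_\ell X)_\pi,\cL\otimes\phi_g\Q)]$. If $w=1$ and every point has a limit as $t\to0$, then
\[[X]^{vir}=\sum_{\pi\in\Pi}\LL^{\delta_\pi/2}\big[H_c(X^0_\pi,\cL)\big].\]
\end{corollary}

\begin{proof}
Since $X$ is separated, $\eta^+$ is injective on points. By additivity, $[\eta^+(X^+)]^{vir}$ is the class of $H_c(X^0,H^+P_X)$. Now apply Theorems \ref{thmjets} and \ref{thmhalf}.
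\end{proof}

\subsection{Examples}\label{secexamples}

Three examples show that the form of the results is forced.

First, give $\A^1$ the weight $1$ and let $w\geq3$. The functions $0$ and $u^w$ give the same fixed locus, a point, and the same tangent weights. The hyperbolic localization has rank $1$ in the first case and rank $w-1$ in the second. So no formula in terms of $X^0$ and the weights can exist.

Second, let $f=ay^N$ with $N>w$, where $y$ has weight $1$ and $a$ has weight $w-N$. Then $X^+=\{a=y^N=0\}$ is a fat point, while $J_wX=\A^1$. So Theorem \ref{thmjets} does not come from an isomorphism on $J_wX$. It holds only after the direct image to $X^0$. Here $\Ind=-1$, and the theorem gives $\LL^{-1/2}\cdot\LL^{-1/2}H_c(\A^1)=\Q$. This agrees with the Milnor fibre of $f$, which is $\C^\ast$.

Third, let $f=u_0u_1^2$ with weights $(0,1)$, so that $w=2$. Then $X^0=\A^1$ and $X^0_\circ=\C^\ast$. Over $X^0_\circ$, the complex $H^+P_X$ is a shifted local system with monodromy $-1$. On the other hand $J_1X=\{u_0u_1=0\}$ and $g=0$, so $(r_1)_!\phi_g\Q$ is constant over $X^0_\circ$. Every local system on $\A^1$ is trivial. So Theorem \ref{thmhalf} does not extend to $X^0$.

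\section{Technical lemmas}

To \emph{shrink} an affine $T$-scheme at a fixed point means to invert an invariant function that does not vanish there. Invariant functions separate disjoint closed invariant subsets. So by shrinking we can enter any invariant open neighbourhood of the point.

\subsection{Equivariant lifting}

\begin{lemma}\label{lemlift}
Let $M'\to M$ be a smooth equivariant morphism of $T$-schemes of finite type, with $M$ affine and $M'$ quasi-affine. Let $o'\in M'(\C)$ be a fixed point. There is an \'etale neighbourhood $S\to M/\!\!/T$ of its image such that $M\times_{M/\!\!/T}S\to M$ lifts equivariantly to $M'$.
\end{lemma}

\begin{proof}
Replace $M'$ by an invariant affine neighbourhood of $o'$. Choose homogeneous functions vanishing at $o'$ whose differentials form a basis of the relative cotangent space. After shrinking, their zero scheme $M''$ is \'etale over $M$. The point $o'$ and its image are closed orbits with the same stabilizer $T$. By Luna's fundamental lemma \cite{Luna,AHR}, after shrinking again, $S=M''/\!\!/T$ is \'etale over $M/\!\!/T$ and $M''=M\times_{M/\!\!/T}S$.
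\end{proof}

\subsection{Existence of homogeneous charts}

\begin{lemma}\label{lemchart}
Let $X$ be a d-critical stack with a $T$-action of weight $w$, and let $o\in X^0(\C)$. There is a chart $(R,U,f)$ in the sense of Section \ref{secdcrit}, with a fixed point over $o$, at which the tangent space of $U$ is isomorphic to $T_oX$ as a representation.
\end{lemma}

\begin{proof}
The point $o$ is a section $BT\to[X/T]$ of $[X/T]\to BT$. By \cite[Theorem 1.1]{AHR} it extends to a smooth morphism $[R/T]\to[X/T]$, where $R$ is affine with a fixed point, again called $o$. The composite to $BT$ is an equivariant line bundle on $R$ with the standard character at $o$. After shrinking, it is the standard line bundle. Base change then gives a smooth equivariant map $R\to X$.

Choose homogeneous functions vanishing at $o$ whose differentials restrict to a basis of the dual of $\ker(T_oR\to T_oX)$. Replace $R$ by their zero scheme and shrink. Then $R$ is still smooth over $X$, and $T_oR=T_oX$.

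Embed $R$ equivariantly in a representation, with $o$ at the origin. Choose homogeneous elements of the ideal of $R$ whose differentials form a basis of the annihilator of $T_oR$. After shrinking, their zero scheme $U$ is smooth and $T_oU=T_oR$.

The class of $s$ in $\cO(U)/I^2$ has weight $w$, so it has a representative $f$ of weight $w$. Since $\dim U=\dim T_oR$, \cite[Proposition 2.7]{Joy} shows that $\Crit(f)=R$ near $o$. The locus where this equality holds is open and invariant, so after shrinking it is all of $U$. Finally, lift eigenbases of $T_o^\ast U$ and of $T_{R/X}|_o$ to homogeneous functions and sections, and shrink once more.
\end{proof}

\end{document}
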